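\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}

\numberwithin{equation}{section}

\newcommand{\w}{\omega}
\newcommand{\Pp}{\mathfrak{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Gp}{(\mathbf{G}_p)}

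\begin{document}

\title[Function spaces with values in $\Pp$-spaces]{On function spaces with values in $\Pp$-spaces and strict $\aleph$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $\aleph_0$-space. Gabriyelyan and K\c{a}kol proved that the function space $C_c(X,Y)$ has a countable $cp$-network at each point if $Y$ is a $\Pp$-space, and a countable $ck$-network at each point if $Y$ is a strict $\aleph$-space. We replace both local conclusions by global ones. In the first case $C_c(X,Y)$ has a $\sigma$-point-finite $cp$-network, and ``point-finite'' cannot be strengthened to ``compact-finite''. In the second case $C_c(X,Y)$ is a strict $\aleph$-space, which answers a question of these authors. We also characterize the spaces $Y$ such that $C_c(X,Y)$ is a $\Pp$-space for every $\aleph_0$-space $X$: they are the spaces with a $\sigma$-locally finite family whose squares form a $cp$-network at each point of the diagonal of $Y\times Y$. These spaces form the largest $C_k$-stable class of $\Pp$-spaces. It contains every $\Pp$-space which is a topological group or a paracompact $k$-space, but not every paracompact $\Pp$-space.
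\end{abstract}

\maketitle

\section{Introduction}

Throughout, a space means a regular $T_1$-space, and $C_c(X,Y)$ is the space of continuous maps from $X$ to $Y$ with the compact-open topology. The study of networks in function spaces goes back to Michael \cite{Mich}, who introduced {\it $\aleph_0$-spaces} (spaces with a countable $k$-network) and proved that $C_c(X,Y)$ is an $\aleph_0$-space whenever $X$ and $Y$ are. By the work of O'Meara \cite{OMe}, Guthrie \cite{Guth} and Foged \cite{foged}, if $X$ is an $\aleph_0$-space and $Y$ is a (paracompact) {\it $\aleph$-space}, that is, has a $\sigma$-locally finite $k$-network, then $C_c(X,Y)$ is a (paracompact) $\aleph$-space.

A $k$-network controls only compact sets. Networks which control arbitrary accumulating sets appeared in the paper \cite{boaz} of Tsaban and Zdomskyy and were developed by Banakh \cite{Banakh} and by Gabriyelyan and K\c{a}kol \cite{GK}. A set $A$ {\it accumulates} at a point $y$ if every neighborhood of $y$ contains infinitely many points of $A$.

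\begin{definition}[\cite{GK}] {\em
A family $\Nn$ of subsets of a space $Y$ is

$\bullet$ a {\em $cp$-network at $y\in Y$} if it is a network at $y$ and, for every neighborhood $U$ of $y$ and every set $A$ accumulating at $y$, there is $N\in\Nn$ such that $y\in N\subset U$ and $N\cap A$ is infinite;

$\bullet$ a {\em $ck$-network at $y\in Y$} if for every neighborhood $U$ of $y$ there is a neighborhood $W$ of $y$ each of whose compact subsets is covered by finitely many sets $N\in\Nn$ with $y\in N\subset U$.

\noindent It is a {\em $cp$-network} (a {\em $ck$-network}) if it is one at every point. A space with a $\sigma$-locally finite $cp$-network is a {\em $\Pp$-space}, and a space with a $\sigma$-locally finite $ck$-network is a {\em strict $\aleph$-space}.}
\end{definition}

Spaces with a countable $cp$-network are Banakh's {\it $\Pp_0$-spaces}, and a space has the {\it strong Pytkeev property} if it has a countable $cp$-network at each point. The main result of \cite{GK} reads as follows (numbers refer to the arXiv version).

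\begin{theorem}[{\cite[Theorem 1.7]{GK}}] \label{tGK}
Let $X$ be an $\aleph_0$-space. The space $C_c(X,Y)$ has the strong Pytkeev property if $Y$ is a $\Pp$-space, and has a countable $ck$-network at each point if $Y$ is a strict $\aleph$-space.
\end{theorem}

Here the hypotheses on $Y$ are global and the conclusions are local. Question 6.3 of \cite{GK} asks whether $C_c(X,Y)$ is in fact a (paracompact) $\Pp$-space or strict $\aleph$-space whenever $Y$ is. For an $\aleph_0$-space $X$, it is known that $C_c(X,Y)$ is a $\Pp$-space if $Y$ is a $\Pp_0$-space (Banakh \cite{Banakh}) or is metrizable (Banakh and Gabriyelyan \cite{BG}). On the local side, Banakh and Leiderman \cite{BL} proved that the strong Pytkeev property passes from $Y$ to $C_c(X,Y)$ at the constant maps, and at all maps if $Y$ is rectifiable.

Our first theorem makes both conclusions of Theorem \ref{tGK} global, under the same hypotheses.

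\begin{theorem} \label{tMain}
Let $X$ be an $\aleph_0$-space.
\begin{enumerate}
\item If $Y$ is a $\Pp$-space, then $C_c(X,Y)$ has a $\sigma$-point-finite $cp$-network. For hemicompact $X$ this network can be chosen $\sigma$-locally finite.
\item If $Y$ is a (paracompact) strict $\aleph$-space, then so is $C_c(X,Y)$.
\end{enumerate}
\end{theorem}

Item (2) answers the question affirmatively for strict $\aleph$-spaces. To decide for which ranges $Y$ the network in item (1) can be made $\sigma$-locally finite, we introduce the following class.

\begin{definition} {\em
A space $Y$ is a {\em diagonal $\Pp$-space} if it has a $\sigma$-locally finite family $\Nn$ of subsets such that $\{N\times N: N\in\Nn\}$ is a $cp$-network in $Y\times Y$ at each point of the form $(y,y)$.}
\end{definition}

Testing the definition on subsets of the diagonal, we see that such a space is a $\Pp$-space. Recall that a family is {\it compact-finite} if each compact set meets only finitely many of its members; locally finite families are compact-finite, and compact-finite families are point-finite.

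\begin{theorem} \label{tChar}
Let $X_0$ be a zero-dimensional $\aleph_0$-space which is not hemicompact, for example $\mathbb{Q}$ or $\w^\w$. For a space $Y$ the following assertions are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $Y$ is a diagonal $\Pp$-space.
\item[{\rm (ii)}] $C_c(X,Y)$ is a diagonal $\Pp$-space for every $\aleph_0$-space $X$.
\item[{\rm (iii)}] $C_c(X,Y)$ is a $\Pp$-space for every $\aleph_0$-space $X$.
\item[{\rm (iv)}] $C_c(X_0,Y)$ is a $\Pp$-space.
\item[{\rm (v)}] $Y$ is a $\Pp$-space and $C_c(X_0,Y)$ has a $\sigma$-compact-finite $cp$-network.
\end{enumerate}
\end{theorem}

The next theorem shows that the new class is large but does not exhaust the $\Pp$-spaces.

\begin{theorem} \label{tClass}
A $\Pp$-space is diagonal if it is a topological group, a paracompact $k$-space or a Lindel\"of space. There is a zero-dimensional paracompact $\Pp$-space which is not diagonal.
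\end{theorem}

Thus Theorem \ref{tChar} covers both cases known from \cite{Banakh,BG} and adds, for instance, all groups which are $\Pp$-spaces. It also shows that ``point-finite'' cannot be replaced by ``compact-finite'' in Theorem \ref{tMain}(1). The classes are related as follows.
\[
\xymatrix@C=16pt@R=14pt{
\mbox{metrizable}\ar@{=>}[r] & \mbox{diagonal $\Pp$-space}\ar@{=>}[r] & \mbox{$\Pp$-space}\ar@{=>}[r] & \mbox{strict $\aleph$-space}\ar@{=>}[d]\\
& \mbox{$\Pp_0$-space}\ar@{=>}[u] & & \mbox{$\aleph$-space.}
}
\]

Section \ref{secSeq} contains preliminaries on networks, and Theorem \ref{tClass} is proved in Section \ref{secDiag}. In Section \ref{secFunc} we prove Theorems \ref{tMain} and \ref{tChar}. There we also describe all pairs $(X,Y)$, with $X$ a zero-dimensional $\aleph_0$-space, for which $C_c(X,Y)$ is a $\Pp$-space, and we identify the largest $C_k$-stable class of $\Pp$-spaces.

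\section{Networks and increasing sequences of sets} \label{secSeq}

\begin{definition} {\em
Let $(P_j)_{j\in\w}$ be an increasing sequence of subsets of a space $Y$, and let $W\subset Y$ be open. Call a set $A\subset Y$ {\em thin} if $A\cap P_j$ is finite for every $j$. The sequence is

$\bullet$ a {\em $p$-sequence at $y$} if $y\in\bigcup_j P_j$ and no thin set accumulates at $y$;

$\bullet$ a {\em $p$-sequence on $W$} if it is a $p$-sequence at each point of $W$;

$\bullet$ a {\em $k$-sequence on $W$} if each compact subset of $W$ lies in some $P_j$.}
\end{definition}

These properties pass to increasing sequences of larger sets. The union of a $p$-sequence at $y$ is a neighborhood of $y$, because its complement is thin. The arguments in the next lemma come from \cite[\S 1]{BL} and \cite[\S 5]{GK}.

\begin{lemma} \label{lSeq}
\begin{enumerate}
\item[{\rm (i)}] A $p$-sequence on $W$ is a $k$-sequence on $W$.
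\item[{\rm (ii)}] If $(P_j)$ and $(P'_j)$ are $p$-sequences at $y$, then so is $(P_j\cap P'_j)$.
\item[{\rm (iii)}] In a space of countable tightness, a $p$-sequence at $y$ is a $p$-sequence on some open neighborhood of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $L\subset W$ be compact, and suppose that there are points $y_j\in L\setminus P_j$ for all $j$. The set $\{y_j\}_{j\in\w}$ is thin. It is infinite since $L\subset\bigcup_j P_j$, so it accumulates at a point of $L$, a contradiction.

(ii) Let $A$ be thin for $(P_j\cap P'_j)$. To show that $A$ does not accumulate at $y$ we may assume that $A\subset\bigcup_j P_j\cap\bigcup_j P'_j$. For $a\in A$ let $r(a)$ and $r'(a)$ be the least indices with $a\in P_{r(a)}$ and $a\in P'_{r'(a)}$. The set $\{a\in A: r'(a)\leq r(a)\}$ is thin for $(P_j)$, and the rest of $A$ is thin for $(P'_j)$. Neither part accumulates at $y$.

(iii) Let $B$ be the set of points at which some thin set accumulates. It suffices to show that $y\notin\overline{B}$. Otherwise $y$ is in the closure of a sequence $\{b_n\}_{n\in\w}\subset B$. Choose thin sets $A_n$ accumulating at $b_n$. The set $\bigcup_n (A_n\setminus P_n)$ is thin and accumulates at every $b_n$, hence at $y$. This is impossible.
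\end{proof}

Let $\DD$ be a $\sigma$-locally finite $ck$- or $cp$-network in $Y$. By regularity we may, and always will, assume that its members are closed and non-empty and that $\DD=\bigcup_{j\in\w}\DD_j$, where the families $\DD_j$ are locally finite and increase with $j$. For a neighborhood $U$ of a point $y$ put
\[
\LL_j(y,U):=\{D\in\DD_j: y\in D\subset U\},\qquad P_j(y,U):=\bigcup\LL_j(y,U).
\]
The families $\LL_j(y,U)$ are finite and increase with $j$.

\begin{lemma} \label{lNet}
The sets $P_j(y,U)$ form a $k$-sequence on an open neighborhood of $y$. If $\DD$ is a $cp$-network, then $Y$ has countable tightness and these sets form a $p$-sequence on an open neighborhood of $y$.
\end{lemma}

\begin{proof}
For a $ck$-network this is the definition. Let $\DD$ be a $cp$-network. If $y\in\overline{A}\setminus A$, choose a point in each non-empty set $D\cap A$ with $y\in D\in\DD$. This gives a countable subset of $A$ with $y$ in its closure. By definition the sets $P_j(y,U)$ form a $p$-sequence at $y$, so Lemma \ref{lSeq}(iii) and (i) apply.
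\end{proof}

In particular, a $\sigma$-locally finite $cp$-network is a $ck$-network. The next lemma replaces locally finite open expansions, which need not exist without paracompactness. Its construction is modeled on one of Foged \cite{foged}.

\begin{lemma} \label{lExp}
Let $\Ss=\bigcup_{n\in\w}\Ss_n$, where each $\Ss_n$ is a locally finite family in $Y$. To every $S\in\Ss$ one can assign an increasing sequence of sets $S^{(j)}\supset S$ and an open set $S^*\supset S$ so that:
\begin{enumerate}
\item[{\rm (a)}] for all $n,j\in\w$ the indexed family $(S^{(j)})_{S\in\Ss_n}$ is locally finite;
\item[{\rm (b)}] $(S^{(j)})_{j\in\w}$ is a $k$-sequence on $S^*$, and is a $p$-sequence on $S^*$ if $\DD$ is a $cp$-network.
\end{enumerate}
Consequently, each point belongs to $S^*$ for only countably many $S\in\Ss$.
\end{lemma}

\begin{proof}
Treating the families $\Ss_n\setminus\bigcup_{i<n}\Ss_i$ separately, we may assume that $\Ss$ is locally finite. Let $S^{(j)}$ be the union of $S$ and of all $D\in\DD_j$ which meet $S$ and meet only finitely many members of $\Ss$. The family $\DD_j$ is locally finite and each of its members is used for only finitely many $S$, so (a) holds.

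Given $y\in S$, take a neighborhood $U$ of $y$ meeting only finitely many members of $\Ss$. Then $P_j(y,U)\subset S^{(j)}$ for all $j$. By Lemma \ref{lNet}, $(S^{(j)})$ is a $k$-sequence (respectively, a $p$-sequence) on an open neighborhood $W_y$ of $y$. Put $S^*:=\bigcup_{y\in S}W_y$. A compact subset of $S^*$ is a finite union of compact sets each lying in some $W_y$, so (b) follows. The last assertion holds by (a), since $S^*\subset\bigcup_j S^{(j)}$.
\end{proof}

\section{Diagonal $\Pp$-spaces} \label{secDiag}

We shall recognize diagonal $\Pp$-spaces by the following condition on a space $Y$, a Pytkeev-type analogue of the Collins--Roscoe condition (G) (see \cite{CRRR}).
\begin{itemize}
\item[$\Gp$] One can assign to each $z\in Y$ a countable family $\GG(z)$ of subsets of $Y$ so that, for every $y\in Y$ and every open $U\ni y$, there is a neighborhood $V$ of $y$ with the following property: if $z\in V$ and $A$ accumulates at $y$, then $A\cap G$ is infinite for some $G\in\GG(z)$ with $G\subset U$.
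\end{itemize}

\begin{lemma} \label{lRect}
Let $Y$ have countable tightness, let $y\in Y$, and let $Z_k,G_k\subset Y$ for $k\in\w$. Suppose that each countable subset of $Y\times Y$ accumulating at $(y,y)$ has infinite intersection with some $Z_k\times G_k$. Then $y$ has a neighborhood $V$ such that, for every $z\in V$ and every $A$ accumulating at $y$, there is $k$ with $z\in Z_k$ and $A\cap G_k$ infinite.
\end{lemma}

\begin{proof}
Suppose not. By countable tightness there are points $z_n$ with $y\in\overline{\{z_n\}_{n\in\w}}$ and countable sets $A_n$ accumulating at $y$ such that $A_n\cap G_k$ is finite whenever $z_n\in Z_k$. After removing finitely many points from each $A_n$, we have $A_n\cap G_k=\emptyset$ whenever $z_n\in Z_k$ and $k\leq n$. The countable set $\bigcup_n\{z_n\}\times A_n$ accumulates at $(y,y)$. Its intersection with $Z_k\times G_k$ is the union of the finite sets $\{z_n\}\times(A_n\cap G_k)$ over those $n<k$ for which $z_n\in Z_k$. So this intersection is finite for every $k$, a contradiction.
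\end{proof}

\begin{proposition} \label{pEquiv}
For a space $Y$ the following assertions are equivalent:
\begin{enumerate}
\item[{\rm (a)}] $Y$ is a diagonal $\Pp$-space.
\item[{\rm (b)}] $Y$ is a $\Pp$-space satisfying $\Gp$.
\item[{\rm (c)}] There is a $\sigma$-locally finite family $\EE$ in $Y$ such that, for every $y\in Y$ and every neighborhood $U$ of $y$, some $p$-sequence at $y$ consists of members of $\EE$ contained in $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b) Let $\Nn$ witness (a), and put $\GG(z):=\{N\in\Nn: z\in N\}$. Given $y\in U$, apply Lemma \ref{lRect} to an enumeration $Z_k=G_k$, $k\in\w$, of the family $\{N\in\Nn: y\in N\subset U\}$.

(b)$\Rightarrow$(c) Apply Lemma \ref{lExp} to a $\sigma$-locally finite $cp$-network $\DD$. For each $D\in\DD$ pick $z_D\in D$, and let $\{H_{D,r}\}_{r\in\w}$ list the sets $D\cup\bigcup\FF$, where $\FF\subset\GG(z_D)$ is finite. The family
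\[
\EE:=\{H_{D,r}\cap D^{(j)}: D\in\DD,\ r,j\in\w\}
\]
is $\sigma$-locally finite. Given an open $U\ni y$, take $V$ as in $\Gp$ and $D\in\DD$ with $y\in D\subset U\cap V$. Enumerate the members of $\GG(z_D)$ contained in $U$, and let $H_j$ be the union of $D$ and the first $j$ of them. Since $z_D\in V$, the sets $H_j$ form a $p$-sequence at $y$. By Lemma \ref{lSeq}(ii), so do the sets $H_j\cap D^{(j)}\in\EE$.

(c)$\Rightarrow$(a) It suffices to show that if $(E_j)$ is a $p$-sequence at $y$, then $(E_j\times E_j)$ is a $p$-sequence at $(y,y)$. Let $B$ be thin for $(E_j\times Y)$. Its projection to the first factor is thin for $(E_j)$, so it misses $V\setminus\{y\}$ for some neighborhood $V$ of $y$. As $B\cap(\{y\}\times Y)$ is finite, so is $B\cap(V\times Y)$. Thus $(E_j\times Y)$ is a $p$-sequence at $(y,y)$. The same holds for $(Y\times E_j)$, and Lemma \ref{lSeq}(ii) applies.
\end{proof}

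\begin{proposition} \label{pSuff}
A $\Pp$-space $Y$ is diagonal in each of the following cases:
\begin{enumerate}
\item[{\rm (i)}] $Y$ is a topological group;
\item[{\rm (ii)}] the points at which $Y$ is not first countable are covered by a $\sigma$-locally finite family $\Ss$ of Lindel\"of subspaces;
\item[{\rm (iii)}] $Y$ is a paracompact $k$-space.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\DD$ be a $\sigma$-locally finite $cp$-network, and write $\DD(y)$ for the countable family $\{D\in\DD: y\in D\}$. We verify $\Gp$.

(i) Let $e$ be the unit and put $\GG(z):=\{zD: D\in\DD(e)\}$. Given $y\in U$, choose a neighborhood $O$ of $e$ with $yOO\subset U$. Let $W\subset O$ be a symmetric open neighborhood of $e$ on which the sets $P_j:=P_j(e,O)$ form a $p$-sequence, and put $V:=yW$. If $z\in V$, then $y\in zW$, so $(zP_j)$ is a $p$-sequence at $y$. Its terms lie in $U$ and are finite unions of members of $\GG(z)$.

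(ii) Apply Lemma \ref{lExp} to $\DD\cup\Ss$. Let $\GG(z)$ consist of all $D\in\DD$ such that either $z\in D^*$, or $D$ meets some $S\in\Ss$ with $z\in S^*$. This family is countable, because a Lindel\"of subspace meets only countably many members of $\DD$.

Let $y\in U$. If $y\in S\in\Ss$, take $V:=S^*$; then $\DD(y)\subset\GG(z)$ for all $z\in V$. Otherwise $y$ has a decreasing neighborhood base $(B_j)$. Some $P_j(y,U)$ is then a neighborhood of $y$, for otherwise points $y_j\in B_j\setminus P_j(y,U)$ would form a thin set accumulating at $y$. For this $j$ take $V:=\bigcap\{D^*: D\in\LL_j(y,U)\}$. If $z\in V$, then $\GG(z)$ contains the finite family $\LL_j(y,U)$, whose union is a neighborhood of $y$.

(iii) We reduce this case to (ii). The closed sets
\[
S(\LL):=\bigcap\LL\setminus\mathrm{int}\bigcup\LL,\qquad \LL\subset\DD \mbox{ finite and non-empty},
\]
form a $\sigma$-locally finite family. We show that its Lindel\"of members cover each point $y$ at which $Y$ is not first countable.

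Since $\DD(y)$ is countable, there is a neighborhood $U$ of $y$ such that no set $P_m:=P_m(y,U)$ is a neighborhood of $y$. Below, $m$ ranges over the indices for which $\LL_m:=\LL_m(y,U)$ is non-empty. Then $y\in S(\LL_m)$. Suppose that no $S(\LL_m)$ is Lindel\"of. By paracompactness, $S(\LL_m)$ contains an uncountable closed discrete set $E_m$, and there is a discrete family $\{O_{m,x}\}_{x\in E_m}$ of open sets with $x\in O_{m,x}$. For each $D\in\DD(y)$ which meets $O_{m,x}\setminus P_m$ for infinitely many $x\in E_m$, choose a point of $D$ in one of these sets, using different $x$ for different $D$. The chosen points form a closed discrete set $A_m$ disjoint from $P_m$. Put $A:=\bigcup_m A_m$, and note that $y\notin A$.

Let $(P_m)$ be a $k$-sequence on an open set $W\ni y$. A compact subset of $W$ lies in some $P_j$, so it misses $A_m$ for $m\geq j$ and has finite intersection with $A$. As $W$ is open in a $k$-space, it is a $k$-space. Hence $U':=W\setminus A$ is an open neighborhood of $y$. The members of $\DD(y)$ contained in $U'$ cover an open set $V\ni y$. Choose $m$ such that some member of $\LL_m$ lies in $V$; then $E_m\subset V$. No $x\in E_m$ is an interior point of $P_m$, so $V$ meets $O_{m,x}\setminus P_m$ for all $x\in E_m$. Therefore some $D\in\DD(y)$ with $D\subset U'$ meets uncountably many of these sets. But then $D$ meets $A_m$, a contradiction.
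\end{proof}

Case (ii) includes all Lindel\"of $\Pp$-spaces. So Proposition \ref{pSuff} and the next example prove Theorem \ref{tClass}.

\begin{example} \label{exa} {\em
There is a zero-dimensional paracompact $\Pp$-space which does not satisfy $\Gp$.}
\end{example}

\begin{proof}
Let $\Lambda:=2^\w$, considered as a set, and put $T:=\Lambda^{<\w}$, $B:=\Lambda^\w$ and $Y:=B\cup(T\times\w)$. For $s\in T$ of length $|s|=k$ and $u\in 2^{<\w}$ put
\[
B_s:=\{y\in B: s\subset y\},\qquad Y_s:=B_s\cup\{(t,m)\in T\times\w: s\subset t\},
\]
\[
R(s,u):=\{t\in T: s\subset t,\ |t|\geq k+2,\ u\subset t(k)\}.
\]
The {\it blocks of level $k$} of a point $y\in B$ are the singleton $\{y|k\}$ and the sets $R(y|k,u)$, where $u$ differs from an initial segment of $y(k)$ in the last digit only. Let $\RR(y,n)$ be the countable disjoint family of all blocks of $y$ of level at least $n$. Declare the points of $T\times\w$ isolated, and give $y\in B$ the basic neighborhoods
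\[
U(y,n,\varphi):=B_{y|n}\cup\bigcup_{R\in\RR(y,n)}R\times[\varphi(R),\w),\qquad n\in\w,\quad \varphi:\RR(y,n)\to\w.
\]
These sets are open. Indeed, let $y'\in B_{y|n}$ first differ from $y$ at the coordinate $k$. All extensions of $y'|(k+2)$ in $T$ lie in a single block $R$ of $y$ of level $k\geq n$. So $U(y,n,\varphi)$ contains $U(y',k+2,\psi)$, where $\psi$ is constantly $\varphi(R)$.

{\em Step 1: $Y$ is zero-dimensional and paracompact.} We have $U(y,n,\varphi)\subset Y_{y|n}$. Hence, for each $k$, the sets $Y_s$ with $|s|=k$ and the singletons $\{(t,m)\}$ with $|t|<k$ form a partition $\mathcal{P}_k$ of $Y$ into clopen sets. These partitions separate points. Each $U(y,n,\varphi)$ is clopen, since the rest of $Y_{y|n}$ consists of isolated points.

Given an open cover, choose for each $y\in B$ a set $U(y,n_y,\varphi_y)$ contained in one of its members. For each minimal element $s$ of $\{y|n_y: y\in B\}$ keep one of these sets with $y|n_y=s$. The sets kept are pairwise disjoint and cover $B$. Together with the remaining singletons they form a disjoint open refinement.

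{\em Step 2: $Y$ is a $\Pp$-space.} Let $\DD$ consist of the singletons of $T\times\w$ and the sets
\[
B_s\cup\big(\{s\}\times[m,\w)\big),\qquad B_s\cup\big(R(s,u)\times[m,\w)\big).
\]
The displayed sets lie in $Y_s$. Fixing $|s|$, $u$ and $m$ and using the partitions $\mathcal{P}_k$, we see that $\DD$ is $\sigma$-locally finite.

Let $A$ accumulate at $y\in B$, and fix $U(y,n,\varphi)$. For each block $R$ of $y$ of level $k\geq n$, the set $B_{y|k}\cup(R\times[\varphi(R),\w))\in\DD$ contains $y$ and lies in $U(y,n,\varphi)$. If all these sets had finite intersection with $A$, then for a large enough $\psi\geq\varphi$ the set $A\cap U(y,n,\psi)=A\cap B_{y|n}$ would be finite. Thus $\DD$ is a $cp$-network.

{\em Step 3: $\Gp$ fails.} Let countable families $\GG(z)$ be given, and write $I_t:=\{t\}\times\w$. We define $y\in B$ recursively. Once $s=y|l$ is known, let $\HH_l$ be the union of the families $\GG(z)$ with $z\in\bigcup_{k\leq l}I_{y|k}$. Say that $G\in\HH_l$ {\it forbids} $\alpha\in\Lambda$ if $\alpha$ is the only element of $\Lambda$ for which $G$ meets $I_{s^\frown\alpha}$. Only countably many elements are forbidden; let $y(l)$ be none of them.

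Put $U:=U(y,0,0)$. It misses $I_{(y|l)^\frown\alpha}$ whenever $\alpha\neq y(l)$. By the choice of $y(l)$, every $G\in\HH_l$ with $G\subset U$ therefore misses $I_{y|(l+1)}$. Any neighborhood $V$ of $y$ contains a point $z\in I_{y|k}$ for some $k$, and $\GG(z)\subset\HH_l$ for all $l\geq k$. So the set $\bigcup_{l\geq k}I_{y|(l+1)}$, which accumulates at $y$, misses every $G\in\GG(z)$ with $G\subset U$.
\end{proof}

\section{Function spaces} \label{secFunc}

For $A\subset X$ and $B\subset Y$ we write $[A;B]:=\{h\in C_c(X,Y): h(A)\subset B\}$. We use two standard facts (see \cite[\S 3.4]{Eng}): $C_c(X,Y)$ is regular, and the evaluation map $C_c(X,Y)\times C\to Y$ is continuous for every compact $C\subset X$.

In this section $X$ is a non-empty $\aleph_0$-space. We fix a countable $k$-network $\KK$ in $X$ which consists of closed sets and is closed under finite unions and intersections. If $X$ is hemicompact, we take all members of $\KK$ compact; for this, intersect them with the members of a countable cofinal family of compact sets.

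For a compact $C\subset X$ we write $K_j\downarrow C$ if $(K_j)_{j\in\w}$ is a decreasing sequence in $\KK$ whose terms contain $C$ and every neighborhood of $C$ contains some $K_j$. Such a sequence is obtained by successively intersecting the members of $\KK$ which contain $C$. Adding to $C$ finitely many points from each $K_j$ always gives a compact set.

The next lemma isolates the argument used in \cite{Banakh,BL,GK}.

\begin{lemma} \label{lFunc}
Let $C\subset X$ be compact, $K_j\downarrow C$, and let $W\subset Y$ be open.
\begin{enumerate}
\item[{\rm (i)}] If $(P_j)$ is a $k$-sequence on $W$, then $([K_j;P_j])$ is a $k$-sequence on $[C;W]$.
\item[{\rm (ii)}] If $(P_j)$ is a $p$-sequence on $W$, then $([K_j;P_j])$ is a $p$-sequence on $[C;W]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\CC\subset[C;W]$ be compact. Suppose that for every $j$ there are $g_j\in\CC$ and $x_j\in K_j$ with $g_j(x_j)\notin P_j$. The set $C':=C\cup\{x_j\}_{j\in\w}$ is compact, so evaluation is continuous on $\CC\times C'$. Hence the set of $x\in C'$ such that $h(x)\in W$ for all $h\in\CC$ is open in $C'$. It contains $C$, and so it contains $x_j$ for all $j\geq j_0$, say. The image of $\CC\times(C\cup\{x_j\}_{j\geq j_0})$ is a compact subset of $W$, so it lies in $P_j$ for some $j\geq j_0$. This contradicts $g_j(x_j)\notin P_j$.

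(ii) By (i) and Lemma \ref{lSeq}(i), the sets $[K_j;P_j]$ cover $[C;W]$. Let $\A$ be thin for this sequence, and let $f\in[C;W]$. To prove that $\A$ does not accumulate at $f$, we may assume that $\A\subset[C;W]\setminus[K_0;P_0]$. For $g\in\A$ let $j(g)$ be the largest $j$ with $g\notin[K_j;P_j]$. Choose $x_g\in K_{j(g)}$ with $y_g:=g(x_g)\notin P_{j(g)}$.

The map $g\mapsto j(g)$ is finite-to-one, so each $P_j$ contains $y_g$ for only finitely many $g$. In particular $B:=\{y_g: g\in\A\}$ is thin for $(P_j)$ and has no accumulation point in $W$. Hence there is an open set $V$ with $f(C)\subset V\subset W$ and $V\cap B$ finite. As $V\cap B$ lies in some $P_j$, we have $y_g\in V$ for only finitely many $g$. Moreover, $f^{-1}(V)$ contains some $K_j$. So the set
\[
\A':=\{g\in\A: f(x_g)\in V,\ y_g\notin V\}
\]
is cofinite in $\A$. The set $C':=C\cup\{x_g: g\in\A'\}$ is compact, and $[C';V]$ is a neighborhood of $f$ disjoint from $\A'$.
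\end{proof}

\begin{lemma} \label{lSmall}
Suppose that an open set $W(y,U)\ni y$ is given for every open $U\subset Y$ and every $y\in U$. Then every neighborhood of $f\in C_c(X,Y)$ contains a finite intersection of subbasic neighborhoods $[C;U]$ of $f$, each of which satisfies $f(C)\subset W(f(x_0),U)$ for some $x_0\in C$.
\end{lemma}

\begin{proof}
Let $f\in[C;U]$ with $C$ compact and $U$ open. Each $x\in C$ has a compact neighborhood $C_x$ in $C$ with $f(C_x)\subset W(f(x),U)$. Finitely many $C_x$ cover $C$, and the corresponding sets $[C_x;U]$ have intersection $[C;U]$.
\end{proof}

We also need a point-finite version of Mi\v{s}\v{c}enko's lemma \cite{Mis}. A cover of a set is {\it minimal} if no proper subfamily covers that set.

\begin{lemma} \label{lMis}
Let $\FF$ be a point-finite family, $S$ a set and $r\in\w$. Then $S$ has only finitely many minimal covers by at most $r$ members of $\FF$.
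\end{lemma}

\begin{proof}
We use induction on $r$. The cases $r=0$ and $S=\emptyset$ are trivial. Otherwise fix $a\in S$. A minimal cover of $S$ contains one of the finitely many $D\in\FF$ with $a\in D$, and its other members form a minimal cover of $S\setminus D$.
\end{proof}

The proofs in \cite{Banakh,GK} use the sets $[K;\bigcup\LL]$, where $\LL$ is a finite subfamily of a network in $Y$. When that network is uncountable, a single function can lie in uncountably many of them. We cut these sets down by requiring that each member of $\LL$ can be detected from the function.

\begin{proof}[Proof of Theorem \ref{tMain}]
Let $\DD=\bigcup_n\DD_n$ be a $\sigma$-locally finite $cp$-network in $Y$ in case (1), and a $\sigma$-locally finite $ck$-network in case (2). Take the sets $D^{(l)}$ and $D^*$ given by Lemma \ref{lExp} for $\Ss_n=\DD_n$. Fix a countable set $Q\subset X$ meeting every non-empty member of $\KK$.

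For $K\in\KK$, a finite $\LL\subset\DD$, a compact $F\subset X$ and $l\in\w$ put
\begin{align*}
A(\LL,F,l)&:=\{h\in C_c(X,Y): h(F)\cap D^{(l)}\neq\emptyset \mbox{ for all } D\in\LL\},\\
N(K,\LL,F,l)&:=[K;{\textstyle\bigcup}\LL]\cap A(\LL,F,l).
\end{align*}
Let $M(K,\LL,F,l)$ be the larger set of all $h\in[K;\bigcup\LL]$ such that, for every $D\in\LL$,
\[
h(F)\cap D^{(l)}\neq\emptyset\quad\mbox{or}\quad h(K)\not\subset{\textstyle\bigcup}(\LL\setminus\{D\}).
\]
Let $\Nn$ and $\MM$ be the families of all finite intersections of sets $N(K,\LL,F,l)$ and $M(K,\LL,F,l)$, respectively, where $F$ runs over the {\it finite subsets of $Q$}.

\begin{claim} \label{cl1}
The family $\Nn$ is $\sigma$-locally finite. The family $\MM$ is $\sigma$-point-finite, and is $\sigma$-locally finite if $X$ is hemicompact.
\end{claim}

\begin{proof}
These properties survive the passage to finite intersections, so we consider only the generating sets. Fix $n,l\in\w$ and a compact $F\subset X$. For every $h$, the compact set $h(F)$ has an open neighborhood $V$ meeting $D^{(l)}$ for only finitely many $D\in\DD_n$. Then $[F;V]$ meets $A(\LL,F,l)$ for only finitely many $\LL\subset\DD_n$. So the sets $A(\LL,F,l)$, indexed by the finite families $\LL\subset\DD_n$, form a locally finite family. This proves the assertion on $\Nn$. It also settles the hemicompact case, for then $K$ is compact and $M(K,\LL,F,l)\subset A(\LL,F\cup K,l)$.

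Now fix also $K\in\KK$, $r\in\w$ and $h$. The family $\HH:=\{D\in\DD_n: h(F)\cap D^{(l)}\neq\emptyset\}$ is finite. Suppose that $h\in M(K,\LL,F,l)$, where $\LL\subset\DD_n$ and $|\LL|\leq r$. Then $\LL\setminus\HH$ is a minimal cover of $h(K)\setminus\bigcup(\LL\cap\HH)$. There are finitely many possibilities for $\LL\cap\HH$, and by Lemma \ref{lMis} each leaves finitely many possibilities for $\LL\setminus\HH$. Thus $\MM$ is $\sigma$-point-finite.
\end{proof}

\begin{claim} \label{cl2}
Let $x\in X$, $D\in\DD$, and let $\CC\subset[\{x\};D^*]$ be compact. Then there is $q\in Q$ such that $\CC\subset[\{q\};D^{(l)}]$ for all sufficiently large $l$.
\end{claim}

\begin{proof}
Let $K'_l\downarrow\{x\}$. By Lemma \ref{lFunc}(i), $\CC\subset[K'_l;D^{(l)}]$ for some $l$. Take $q\in Q\cap K'_l$.
\end{proof}

Fix $f\in C_c(X,Y)$. Call a subbasic neighborhood $[C;U]$ of $f$ {\it small} if there are $x_0\in C$ and an open set $W\supset f(C)$ such that the sets $P_j:=P_j(f(x_0),U)$ form a $p$-sequence on $W$ in case (1), or a $k$-sequence on $W$ in case (2). By Lemmas \ref{lNet} and \ref{lSmall}, every neighborhood of $f$ contains a finite intersection of small ones.

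Fix a small neighborhood $[C;U]$, with $x_0$, $W$ and $P_j$ as above. Put $\LL_j:=\LL_j(f(x_0),U)$ and let $K_j\downarrow C$. By Lemma \ref{lFunc}(i) there is $m$ with $f(K_m)\subset P_m$. Every member of every $\LL_j$ contains $f(x_0)$. Applying Claim \ref{cl2} to $\{f\}$ and $x_0$, we obtain the following.
\begin{itemize}
\item[$(*)$] Let $i\geq m$ and $\LL_m\subset\LL\subset\LL_j$. Then $f\in N(K_i,\LL,F,l)$ for all sufficiently large finite $F\subset Q$ and all sufficiently large $l$. Moreover, $M(K_i,\LL,F,l)\subset[C;U]$.
\end{itemize}

(1): {\em We show that $\MM$ is a $cp$-network at $f$.} By $(*)$ it is a network at $f$. Let $\A$ accumulate at $f$, and let $K'_j\downarrow\{x_0\}$. By Lemmas \ref{lFunc}(ii) and \ref{lSeq}(ii), the sets
\[
\FF_j:=[K_j;P_j]\cap\bigcap_{D\in\LL_m}[K'_j;D^{(j)}]
\]
form a $p$-sequence at $f$. So $\A\cap\FF_j$ is infinite for some $j\geq m$. For each $g\in\A\cap\FF_j$ choose a family $\LL(g)$ which is minimal subject to
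\[
\LL_m\subset\LL(g)\subset\LL_j\quad\mbox{and}\quad g(K_j)\subset{\textstyle\bigcup}\LL(g).
\]
As $\LL_j$ is finite, there are a family $\LL$ and an infinite set $\A'\subset\A\cap\FF_j$ with $\LL(g)=\LL$ for all $g\in\A'$.

Pick $q\in Q\cap K'_j$. By $(*)$ there are a finite $F\subset Q$ containing $q$ and $l\geq j$ such that $f\in M(K_j,\LL,F,l)\subset[C;U]$. This set contains every $g\in\A'$. Indeed, if $D\in\LL_m$, then $g(q)\in D^{(j)}\subset D^{(l)}$. If $D\in\LL\setminus\LL_m$, then $g(K_j)\not\subset\bigcup(\LL\setminus\{D\})$ by minimality.

Now let $O_1,\dots,O_r$ be small neighborhoods of $f$. For each $s\leq r$, enumerate the countably many $M\in\MM$ with $f\in M\subset O_s$. By what we have just proved, the unions of initial segments of this enumeration form a $p$-sequence at $f$. By Lemma \ref{lSeq}(ii), so do the termwise intersections of these $r$ sequences. Each term is a finite union of members of $\MM$ which contain $f$ and lie in $\bigcap_s O_s$. Hence one of these members has infinite intersection with $\A$. Together with Claim \ref{cl1}, this proves (1).

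(2): {\em We show that $\Nn$ is a $ck$-network at $f$.} Consider the open neighborhood
\[
W_f:=[C;W]\cap\bigcap_{D\in\LL_m}[\{x_0\};D^*]
\]
of $f$, and let $\CC\subset W_f$ be compact. By Lemma \ref{lFunc}(i), $\CC\subset[K_j;P_j]$ for some $j\geq m$. Fix $g\in\CC$ and put
\[
\LL:=\LL_m\cup\{D\in\LL_j: D\cap g(C)\neq\emptyset\},\qquad V:=Y\setminus{\textstyle\bigcup}(\LL_j\setminus\LL).
\]
The set $V$ is open and contains $g(C)$. For every $D\in\LL$ there is $x_D\in C$ with $g(x_D)\in D^*$; for $D\in\LL_m$ take $x_D=x_0$. Choose a compact neighborhood $\CC_g$ of $g$ in $\CC$ such that
\[
\CC_g\subset[C;V]\cap\bigcap_{D\in\LL}[\{x_D\};D^*].
\]
Lemma \ref{lFunc}(i), applied to the constant sequence $V$, gives $i\geq j$ with $\CC_g\subset[K_i;V]$. Then $h(K_i)\subset P_j\cap V\subset\bigcup\LL$ for all $h\in\CC_g$. By Claim \ref{cl2}, $\CC_g\subset A(\LL,F,l)$ for all sufficiently large finite $F\subset Q$ and all sufficiently large $l$. In view of $(*)$, we can choose $F$ and $l$ so that
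\[
\{f\}\cup\CC_g\subset N(K_i,\LL,F,l)\subset[C;U].
\]
Finitely many sets $\CC_g$ cover $\CC$. So $\CC$ is covered by finitely many $N\in\Nn$ with $f\in N\subset[C;U]$.

For a finite intersection of small neighborhoods, intersect the corresponding sets $W_f$ and the corresponding finite covers. Thus $\Nn$ is a $ck$-network, and $C_c(X,Y)$ is a strict $\aleph$-space by Claim \ref{cl1}.

Finally, strict $\aleph$-spaces are $\aleph$-spaces \cite[\S 3]{GK}. So the assertion on paracompactness follows from O'Meara's theorem \cite{OMe} quoted in the Introduction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tChar}]
(i)$\Rightarrow$(ii) Let $\EE$ be as in Proposition \ref{pEquiv}(c). Consider all finite intersections of sets $[K;E]$, where $K\in\KK$ is non-empty and $E\in\EE$. Since $[K;E]\subset[\{x\};E]$ for a fixed $x\in K$, they form a $\sigma$-locally finite family. We check that it satisfies Proposition \ref{pEquiv}(c) in $C_c(X,Y)$.

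By Lemmas \ref{lSeq}(iii) and \ref{lSmall}, each neighborhood of a function $f$ contains a set $\bigcap_{s\leq r}[C_s;U_s]$, with $C_s$ compact and non-empty, such that for each $s$ some sets $E_{s,j}\in\EE$ contained in $U_s$ form a $p$-sequence on an open neighborhood of $f(C_s)$. Let $K_{s,j}\downarrow C_s$. By Lemmas \ref{lFunc}(ii) and \ref{lSeq}(ii), the sets $\bigcap_{s\leq r}[K_{s,j};E_{s,j}]$ form a $p$-sequence at $f$. They lie in the given neighborhood.

The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are trivial. The implication (iv)$\Rightarrow$(v) holds because $Y$ embeds in $C_c(X_0,Y)$ by sending $y$ to the constant map $\bar y$.

(v)$\Rightarrow$(i) Write $X=X_0$, and let $\Nn=\bigcup_n\Nn_n$ be a $cp$-network in $C_c(X,Y)$ with each $\Nn_n$ compact-finite. By Proposition \ref{pEquiv} it suffices to verify $\Gp$.

Since $X$ is not hemicompact, some compact set $C$ lies in no compact member of $\KK$. Let $K_i\downarrow C$. Each $K_i$ is closed and not compact, so $X$ has a clopen cover no finite part of which covers $K_i$. As $X$ is Lindel\"of, we may take this cover countable and then disjoint. Let $O_{i,m}$, $m\in\w$, be distinct members of it which meet $K_i$. For fixed $i$, a compact subset of $X$ meets only finitely many $O_{i,m}$.

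For $z,w\in Y$ let $g_{i,m}(z,w)\in C_c(X,Y)$ be equal to $w$ on $O_{i,m}$ and to $z$ elsewhere. For $N\in\Nn$ let $Z(N)$ be the set of all $z\in Y$ with the following property: for some $i$ there are infinitely many $m$ such that $g_{i,m}(z,w)\in N$ for some $w\in Y$.

\begin{claim} \label{cl3}
Each $z\in Y$ belongs to $Z(N)$ for only countably many $N\in\Nn$.
\end{claim}

\begin{proof}
Otherwise there are $n,i\in\w$, distinct sets $N_k\in\Nn_n$, numbers $m_0<m_1<\cdots$ and points $w_k$ such that $g_{i,m_k}(z,w_k)\in N_k$ for all $k\in\w$. These functions converge to $\bar z$. Together with $\bar z$ they form a compact set meeting infinitely many members of $\Nn_n$, a contradiction.
\end{proof}

Put
\[
G(N,i):=\bigcup_{h\in N}h(K_i),\qquad \GG(z):=\{G(N,i): N\in\Nn,\ z\in Z(N),\ i\in\w\}.
\]
By Claim \ref{cl3}, the families $\GG(z)$ are countable. Fix $y\in Y$ and an open $U\ni y$.

Only countably many members of $\Nn$ contain $\bar y$. Let $N'_0,N'_1,\dots$ be those among them for which $G(N,i)\not\subset U$ for all $i$. Choose $x_t\in K_t$ such that some function in $N'_t$ maps $x_t$ outside $U$. The set $C'$ consisting of $C$ and the points $x_t$ is compact, and $[C';U]$ is a neighborhood of $\bar y$ containing no $N'_t$. Let $\{N_k\}_{k\in\w}$ list the sets $N\in\Nn$ with $\bar y\in N\subset[C';U]$. For each $k$ there is then $i_k$ such that $G_k:=G(N_k,i_k)\subset U$. Put $Z_k:=Z(N_k)$, so that $G_k\in\GG(z)$ whenever $z\in Z_k$. It remains to check the hypothesis of Lemma \ref{lRect}.

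Let the distinct pairs $(z_t,w_t)$, $t\in\w$, form a set accumulating at $(y,y)$. Put $i(t):=\max_{k\leq t}i_k$. By the definition of $Z(N_k)$, we can choose $m(t)$ so large that the function $g_t:=g_{i(t),m(t)}(z_t,w_t)$ satisfies
\begin{equation} \label{eAvoid}
g_t\notin N_k\quad\mbox{ whenever } k\leq t \mbox{ and } z_t\notin Z_k.
\end{equation}
The range of $g_t$ is $\{z_t,w_t\}$, so the map $t\mapsto g_t$ is at most two-to-one. Every neighborhood of $\bar y$ contains $[X;V]$ for some neighborhood $V$ of $y$. Hence $\{g_t\}_{t\in\w}$ accumulates at $\bar y$, and some $N_k$ contains $g_t$ for infinitely many $t\geq k$. For these $t$ we have $z_t\in Z_k$ by (\ref{eAvoid}), and
\[
w_t\in g_t(K_{i(t)})\subset g_t(K_{i_k})\subset G_k.
\]
So $Z_k\times G_k$ contains infinitely many of the pairs. Lemma \ref{lRect} now yields $\Gp$.
\end{proof}

Theorems \ref{tMain} and \ref{tChar} together give a complete answer for zero-dimensional domains.

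\begin{corollary} \label{cPairs}
Let $X$ be a non-empty zero-dimensional $\aleph_0$-space. Then $C_c(X,Y)$ is a $\Pp$-space if and only if either $Y$ is a diagonal $\Pp$-space, or $Y$ is a $\Pp$-space and $X$ is hemicompact.
\end{corollary}

Zero-dimensionality is used only for the necessity, and there it cannot simply be dropped. If $Y$ is the space of Example \ref{exa}, then every continuous map $\mathbb{R}^\w\to Y$ is constant, so $C_c(\mathbb{R}^\w,Y)\cong Y$ is a $\Pp$-space.

Banakh and Gabriyelyan \cite{BG} call a class of spaces {\it $C_k$-stable} if it is closed under homeomorphisms, subspaces, countable sums and countable products, and contains $C_c(X,Y)$ whenever it contains $X$ and $Y$ with $X$ Lindel\"of. They showed that the smallest such class containing the metrizable spaces consists of $\Pp$-spaces. We can now name the largest class with the latter property.

\begin{corollary}
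The strict $\aleph$-spaces form a $C_k$-stable class. The diagonal $\Pp$-spaces form the largest $C_k$-stable class consisting of $\Pp$-spaces.
\end{corollary}

\begin{proof}
Both classes are closed under subspaces and sums: take traces and unions of networks. A Lindel\"of member of either class is an $\aleph_0$-space \cite[\S 3]{GK}, so closure under function spaces follows from Theorems \ref{tMain} and \ref{tChar}. A product $\prod_n Y_n$ embeds in $C_c(\w,\bigoplus_n Y_n)$, which gives closure under countable products.

Let a $C_k$-stable class of $\Pp$-spaces contain a non-empty space $Y$. It then contains a singleton, hence $\w$, $\w^\w$ and $C_c(\w^\w,Y)$. By Theorem \ref{tChar}, $Y$ is a diagonal $\Pp$-space.
\end{proof}

Proposition \ref{pSuff}(iii) and Corollary \ref{cPairs} leave two questions open.

\begin{question}
Is every $\Pp$-space which is a $k$-space diagonal?
\end{question}

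\begin{question}
For which spaces $Y$ is $C_c(\mathbb{R}^\w,Y)$ a $\Pp$-space?
\end{question}

\end{document}
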